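\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
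\DeclareMathOperator{\dive}{div}

\title[Null extensions of spacetime Bartnik data]{Null extensions of spacetime Bartnik data and a sharp estimate for the Bartnik mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that all Bartnik data $(\Sbb^2,\gamma,H,P,\omega^\perp)$ with $H>|P|$ are induced on the outer-minimising boundary of an asymptotically flat initial data set satisfying the dominant energy condition, and we bound their Bartnik mass by an explicit boundary integral. No curvature, constancy or smallness assumption is made, and $\omega^\perp$ is arbitrary. The estimate is a spacetime counterpart of the Shi--Tam bound. In particular, the Bartnik mass is at most the Wang--Yau energy plus an explicit quadratic term.

Using the spacetime Penrose inequality, we show that the estimate is an equality for all sections of Schwarzschild light cones outside the horizon, and is exact to first order around them. We also show that the extensions can be chosen free of enclosing generalised apparent horizons if $P\geq0$ and the estimate is less than half the area radius.
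\end{abstract}

\maketitle

\section{Introduction}

An initial data set for the Einstein equations is a Riemannian $3$-manifold $(M,g)$ together with a symmetric $2$-tensor $K$, which plays the role of its second fundamental form in spacetime. Bartnik \cite{B89,B97} proposed to measure the mass inside a closed surface by the least ADM mass that an asymptotically flat exterior of the surface can have. Every upper bound for this quantity requires the construction of an exterior, and almost all known constructions are time-symmetric, meaning that $K\equiv0$. We refer to \cite{M24} for a survey. The purpose of this article is to give a construction, with an explicit and sharp bound on the mass, that applies to arbitrary data on the sphere.

By \emph{Bartnik data} we mean a tuple $\B=(\Sigma,\gamma,H,P,\omega^\perp)$, where $\Sigma\cong\Sbb^2$ carries a metric $\gamma$, functions $H$ and $P$, and a $1$-form $\omega^\perp$. These prescribe the induced metric, the mean curvature, $\tr_\Sigma K$ and $K(\nu,\cdot)$ on the boundary of an asymptotically flat \emph{extension} satisfying the dominant energy condition (DEC). We write $\cK$ for the Gauss curvature of $\gamma$, $r_o$ for its area radius, and $\cH^2=H^2-P^2$. The Bartnik mass $\m_B(\B)$ is the infimum of the ADM mass over extensions whose boundary is outer-minimising, which is the non-degeneracy condition of Bray and Chru\'sciel \cite{BC}. If generalised apparent horizons enclosing the boundary are excluded as well, we denote the infimum by $\m_B^*(\B)$.

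For time-symmetric data with $\cK>0$ and $H>0$, Shi and Tam \cite{ST} used quasi-spherical metrics \cite{B93} to produce an extension whose mass is at most the Brown--York mass. The collars of Mantoulidis and Schoen \cite{MS} led to further estimates \cite{CCMM,MP}, most recently the bound $r_o/2$ of Chau and Han \cite{CH} when $-\Delta+\cK\geq0$. Much less is known outside of time-symmetry. Lin \cite{Lin} treated stable marginally outer trapped surfaces. McCormick and Wolff \cite{MW}, whose work is our starting point, treated data with $\cK>0$, $\omega^\perp=0$, and $H$ and $P$ constant and small in terms of the roundness of $\gamma$. They left the case $\omega^\perp\neq0$ open. For positivity results and for fill-ins in the spacetime setting, see \cite{AKMS,EKM}.

Our estimate compares $\B$ with a surface in Minkowski space. A \emph{reference} for $\B$ is an isometric immersion $X\colon(\Sigma,\gamma)\to\R^{3,1}$ with a future null normal $\ell$ whose second fundamental form $\bar\chi=\la d\ell,dX\ra$ is positive definite. Every metric has one, since by uniformisation it embeds in a light cone. Let $\bar\theta=\tr\bar\chi$, let $\bar\cH^2$ be the squared length of the mean curvature vector of $X$, and define the $1$-form $\bar\zeta$ by $d\ell=dX\circ\bar\chi+\bar\zeta\otimes\ell$. If $H+P>0$, we set
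\begin{equation}\label{eq-eta}
\eta=\omega^\perp-\bar\zeta+d\log\frac{\bar\theta}{H+P},\qquad
Q(\eta)=\int_0^\infty\frac{|(1+t\bar\chi)^{-1}\eta|^2}{\det(1+t\bar\chi)}\,dt,
\end{equation}
and define the vector
\begin{equation}\label{eq-p}
\bp_X=\frac1{8\pi}\int_\Sigma\left[\left(\frac{\bar\cH^2-\cH^2}{2\bar\theta}+Q(\eta)\right)\ell-dX(\eta^\sharp)\right]d\mu_\gamma\in\R^{3,1}.
\end{equation}
It does not depend on the scaling of $\ell$. For $\bp\in\R^{3,1}$ we put $\|\bp\|=\sqrt{-\la\bp,\bp\ra}$ if $\bp$ is future timelike, and $\|\bp\|=0$ otherwise.

\begin{introthm}[Theorem \ref{thm-main} and Proposition \ref{prop-area}]\label{thm-A}
Let $\B$ be Bartnik data with $H>0$ and $H+P>0$, and let $X$ be a reference. For every $m>\min\{\|\bp_X\|,r_o/2\}$ there is an extension of $\B$ that is foliated by spheres with $H>0$ and $H+P>0$, and that is a time-symmetric Schwarzschild slice of mass $m$ outside a compact set. Consequently
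\[
\m_B(\B)\leq\min\left\{\|\bp_X\|,\ \frac{r_o}2\right\}.
\]
\end{introthm}

Two forms of the estimate are worth recording. Writing $\gamma=w^2\gamma_*$ with $\gamma_*$ round of curvature one, the light cone reference gives the intrinsic bound
\begin{equation}\label{eq-cone}
\m_B(\B)\leq\max\left\{0,\ \frac1{8\pi}\int_\Sigma w\rho\,d\mu_\gamma\right\},
\end{equation}
where
\begin{equation}\label{eq-rho}
\rho=\cK-\tfrac14\cH^2+\dive\eta+\tfrac13|\eta|^2,\qquad \eta=\omega^\perp-d\log(H+P).
\end{equation}
If $H>|P|$, then for any reference and any future unit timelike vector $T$ we obtain a comparison with the Wang--Yau energy \cite{WY},
\begin{equation}\label{eq-WY}
\m_B(\B)\leq\max\left\{0,\ E_{WY}(X,T)+\frac1{8\pi}\int_\Sigma Q(\eta)\,|\la\ell,T\ra|\,d\mu_\gamma\right\}.
\end{equation}

The definition used in \cite{MW} excludes generalised apparent horizons. Our second result carries the estimate over to that setting.

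\begin{introthm}[Propositions \ref{prop-hor1} and \ref{prop-hor2}]\label{thm-B}
Let $\B$ be Bartnik data with $H>|P|$. Then $\m_B^*(\B)\leq\|\bp_X\|$ in each of the following cases:
\begin{enumerate}
\item[(i)] $P\geq0$, and $X$ is any reference with $\|\bp_X\|<r_o/2$;
\item[(ii)] $X$ is the light cone reference, $\cK>0$ and $\cK\geq\dive\eta+|\eta|^2$.
\end{enumerate}
\end{introthm}

\begin{rem}
Data with $P\leq0$ are reduced to $P\geq0$ by time reversal. The data of \cite{MW} have $\eta=0$, so for $H>|P|$ they fall under (ii), with no smallness condition. For such data the integral in \eqref{eq-cone} differs from the Hawking mass by a term that is quadratic in $w-r_o$, while the error terms in \cite{MW} are of first order in the distance to a round metric.
\end{rem}

Finally, the estimate is sharp. We call $\B$ a \emph{Schwarzschild section of mass $m>0$} if, in the notation of \eqref{eq-rho}, we have $\eta=0$, $\rho=2m/w^3$ and $w>2m$. These are the data of arbitrary cross-sections, outside the horizon, of a spherically symmetric null cone in the Schwarzschild spacetime (see \cite{Ro,Sa}). Every metric $\gamma$ occurs among them.

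\begin{introthm}[Section \ref{sec-sharp}]\label{thm-C}
Consider Bartnik data with $H>0$ and $H+P>0$.
\begin{enumerate}
\item[(i)] A Schwarzschild section of mass $m$ has $\m_B=m$, and equality holds in \eqref{eq-cone}.
\item[(ii)] If $(w,H,P,\omega^\perp)$ depend smoothly on $\eps$ and form a Schwarzschild section at $\eps=0$, then
\[
\m_B=\frac1{8\pi}\int_\Sigma w\rho\,d\mu_\gamma+O(\eps^2).
\]
\item[(iii)] If $\eta=0$ and $0<\cH^2<4\cK$, then
\[
\frac12\left(\frac1{4\pi}\int_\Sigma\rho^{2/3}\,d\mu_\gamma\right)^{3/2}\leq\m_B\leq\m_B^*\leq\frac1{8\pi}\int_\Sigma w\rho\,d\mu_\gamma.
\]
\end{enumerate}
\end{introthm}

Theorems \ref{thm-B}(i) and \ref{thm-C} use the spacetime Penrose inequality from the recent preprint \cite{OAI}, which we state as Theorem \ref{thm-penrose}. Theorems \ref{thm-A} and \ref{thm-B}(ii) are independent of it. We do not claim that $\m_B^*$ is finite for all data.

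The idea of the proof is to leave $\Sigma$ in a null direction. Along a null hypersurface the constraints are transport equations, and if its degenerate metric is borrowed from Minkowski space they can be integrated for any $\omega^\perp$. The vector $\bp_X$ is the resulting Bondi energy-momentum. Far out, where the data are nearly flat, a linear calculation attaches a Schwarzschild end at arbitrarily small cost in mass. We then tilt the null piece so that it becomes spacelike.

Several ingredients have precedents. Borrowing a null hypersurface from Minkowski space goes back to Penrose's null shells \cite{Pe}, and it is the null analogue of the Shi--Tam construction. Integrating the null constraints to obtain the Bondi mass is standard \cite{CP,Sa}, light cone references appear in \cite{Lau}, and null hypersurfaces are used for gluing in \cite{ACR}. The inward null collar in Section \ref{sec-sharp} follows an idea of Bousso, Nomura and Remmen \cite{BNR} (see also \cite{Wa}), and the left-hand side in Theorem \ref{thm-C}(iii) is Roesch's mass \cite{Ro}.

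Section \ref{sec-prelim} fixes definitions. In Section \ref{sec-collars} we write the DEC in a form that covers spacelike and null collars at once. The extensions are built in Section \ref{sec-ext}, and the estimates are derived in Section \ref{sec-est}. Sections \ref{sec-hor} and \ref{sec-sharp} contain the proofs of Theorems \ref{thm-B} and \ref{thm-C}. Three deformation lemmas are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Asymptotically flat initial data sets}
All objects are smooth. The energy and momentum densities of $(M,g,K)$ are given by
\[
2\mu=R(g)+(\tr K)^2-|K|^2,\qquad J=\dive\big(K-(\tr K)g\big),
\]
and the DEC is the inequality $\mu\geq|J|$. We call $(M,g,K)$ \emph{asymptotically flat} if $M$ is connected and orientable, $\mu$ and $J$ are integrable, and the complement of a compact set is a single coordinate end on which $g-\delta=O_2(|x|^{-q})$ and $K=O_1(|x|^{-1-q})$ for some $q>\frac12$. If the ADM energy and momentum satisfy $E\geq|p|$, the ADM mass is $\sqrt{E^2-|p|^2}$.

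For a closed surface $S\subset M$ we write $H$ for the mean curvature with respect to the normal pointing towards infinity, and $P=\tr_SK$. We say that $S$ is a \emph{generalised apparent horizon} if $H^2=P^2$, and that it \emph{encloses} $\partial M$ if it separates $\partial M$ from infinity. Contact with $\partial M$ is allowed.

\begin{thm}[Spacetime Penrose inequality {\cite[Section 1.1]{OAI}}]\label{thm-penrose}
Let $(M^3,g,K)$ be asymptotically flat and satisfy the DEC. Suppose that $\partial M$ is non-empty and compact, with $H+P\leq0$. Then $E>|p|$, and the ADM mass is at least $\sqrt{A/16\pi}$, where $A$ is the infimum of the areas of surfaces enclosing $\partial M$.
\end{thm}

Replacing $K$ by $-K$ gives the same conclusion when $H-P\leq0$, and this is the form that we use.

\subsection{The Bartnik mass}
An \emph{extension} of $\B$ is an asymptotically flat initial data set that satisfies the DEC and $E\geq|p|$, and whose boundary $\Sigma$ carries the data $\B$ with respect to the normal $\nu$ pointing into $M$. The boundary is \emph{outer-minimising} if no enclosing surface has smaller area. The masses $\m_B\leq\m_B^*$ are defined as in the introduction. An upper bound for $\m_B^*$ is also an upper bound for the mass considered in \cite{MW}.

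Our extensions have the form $M=[0,\infty)\times\Sigma$ with $g=N^2ds^2+\gamma_s$, and we use two standard facts about them. If all leaves $\{s\}\times\Sigma$ have $H>0$, then projection to $\partial M$ does not increase area, so $\partial M$ is outer-minimising. If the maximum of $s$ on a closed surface is attained on a leaf with $H>|P|$, then comparison of mean curvatures at that point shows that the surface is not a generalised apparent horizon.

\section{A class of spacelike and null collars}\label{sec-collars}

\subsection{The dominant energy condition}
A dot denotes the derivative in the collar parameter $s$. Traces, norms and differential operators on a leaf refer to the metric of that leaf. Closeness and $O(\cdot)$ estimates for fields on $\Sigma$ are meant in every $C^k(\Sigma)$.

\begin{defn}
A \emph{state} is a tuple $D=(\gamma,\theta_+,\theta_-,\zeta)$ consisting of a metric, two functions and a $1$-form on $\Sigma$, with $\theta_+>0$. The state of Bartnik data with $H+P>0$ is $(\gamma,H+P,H-P,\omega^\perp)$.

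A \emph{collar} is a family of states $D_s$ over an interval, together with functions $a>0$, $b\geq0$, $\kappa$ and symmetric $2$-tensors $\chi_\pm$ on the leaves, such that
\begin{equation}\label{eq-collar}
\tr\chi_\pm=\theta_\pm,\qquad\dot\gamma=2(a\chi_++b\chi_-),\qquad a\theta_++b\theta_->0.
\end{equation}
It is \emph{spacelike} if $b>0$ and \emph{null} if $b\equiv0$.
\end{defn}

The \emph{free data} of a collar are $(D_s,b,\kappa,\Psi)$, where $\Psi$ is any symmetric $2$-tensor with the same trace-free part as $\chi_-$. Since $\theta_+>0$, they determine $a$ and $\chi_+$ through \eqref{eq-collar}. We always perturb a collar by perturbing its free data.

To a collar we associate the triple $\Phi=(F_+,F_-,Z)$ given by
\begin{equation}\label{eq-Phi}
\begin{aligned}
F_+&=-\dot\theta_++\kappa\theta_+-a|\chi_+|^2+2\cL_+b,\\
F_-&=-\dot\theta_--\kappa\theta_--b|\chi_-|^2+2\cL_-a,\\
Z&=\dot\zeta+(a\theta_++b\theta_-)\zeta-d\kappa+\dive(a\chi_+-b\chi_-)-a\,d\theta_++b\,d\theta_-,
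\end{aligned}
\end{equation}
where
\[
\cL_\pm u=-\Delta u\pm2\la\zeta,du\ra+\left(\cK-\tfrac12\theta_+\theta_-\pm\dive\zeta-|\zeta|^2\right)u.
\]
The first two expressions are familiar from the variation of the null expansions in a general normal direction \cite{AMS}. We say that the collar \emph{satisfies the DEC} if $\Phi$ takes values in the convex cone
\[
\cC=\{F_+\geq0,\ F_-\geq0,\ F_+F_-\geq|Z|^2\},
\]
and that it is \emph{strict} where $\Phi$ lies in the interior of $\cC$. The next lemma justifies the terminology.

\begin{lem}\label{lem-constraints}
Given a spacelike collar, let $N=2\sqrt{ab}$, $\beta=\frac12\log(b/a)$ and $\nu=N^{-1}\partial_s$. Define $g=N^2ds^2+\gamma$ and
\[
K|_{T\Sigma}=\frac{a\chi_+-b\chi_-}N,\qquad K(\nu,\cdot)|_{T\Sigma}=\zeta-d\beta,\qquad K(\nu,\nu)=\frac{\kappa-\dot\beta}N.
\]
Then the leaves have $H\pm P=e^{\mp\beta}\theta_\pm$ and $NH=a\theta_++b\theta_->0$, and
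\[
F_\pm=Ne^{\pm\beta}\big(\mu\pm J(\nu)\big),\qquad Z=NJ|_{T\Sigma}.
\]
In particular, $(g,K)$ satisfies the DEC if and only if the collar does.
\end{lem}

\begin{proof}
Let $A=\dot\gamma/2N$, and denote the three components of $K$ by $k$, $\omega$ and $c$. Then $A\pm k=e^{\mp\beta}\chi_\pm$, which gives $H$ and $P$. The Gauss equation, the variation formula for $H$ and a direct calculation of the divergence yield
\begin{equation}\label{eq-muJ}
\begin{aligned}
\mu&=\cK-N^{-1}(\dot H+\Delta N)-\tfrac12\left(\cH^2+|A|^2+|k|^2\right)+Pc-|\omega|^2,\\
J(\nu)&=-N^{-1}\dot P+Hc-\la A,k\ra+\dive\omega+2\la\omega,d\log N\ra,\\
NJ|_{T\Sigma}&=\dot\omega+NH\omega+\dive(Nk)-N\,dP-d(Nc).
\end{aligned}
\end{equation}
With $Y_\pm=\omega\mp d\log N$, the first two lines combine to
\begin{align*}
\mu\pm J(\nu)={}&-N^{-1}\partial_s(H\pm P)\pm c(H\pm P)-\tfrac12|A\pm k|^2\\
&+\cK-\tfrac12\cH^2\pm\dive Y_\pm-|Y_\pm|^2.
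\end{align*}
Now $Ne^\beta=2b$ and $Ne^{-\beta}=2a$, so $Y_+=\zeta-d\log b$ and $Y_-=\zeta+d\log a$. The second line therefore equals $b^{-1}\cL_+b$ for the upper sign and $a^{-1}\cL_-a$ for the lower sign. This gives the formulas for $F_\pm$. The formula for $Z$ follows from the last line of \eqref{eq-muJ} and $N\,dP=a\,d\theta_+-b\,d\theta_--NH\,d\beta$.
\end{proof}

The \emph{boost} by a function $\varphi$ on $\Sigma$ multiplies $(\theta_+,\chi_+,b)$ by $e^\varphi$, multiplies $(\theta_-,\chi_-,a)$ by $e^{-\varphi}$, and adds $d\varphi$ to $\zeta$. It does not change $(g,K)$, and it sends $\Phi$ to $(e^\varphi F_+,e^{-\varphi}F_-,Z)$. By continuity, the latter holds for null collars too.

\begin{rem}\label{rem-mink}
Let $X_s\colon\Sigma\to\R^{3,1}$ be spacelike immersions with null normals $\ell$ and $n$, where $\ell$ is future directed and $\la\ell,n\ra=2$, and suppose that $\dot X=a\ell+bn$. Put
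\[
\chi_+=\la d\ell,dX\ra,\quad\chi_-=\la dn,dX\ra,\quad\zeta=\tfrac12\la d\ell,n\ra,\quad\kappa=\tfrac12\la\dot\ell,n\ra.
\]
If the required inequalities hold, this is a collar with $\Phi=0$. Indeed, for $b>0$ the pair $(g,K)$ is the data induced on the hypersurface swept out by $X_s$. The null case follows on each leaf by letting $b\to0$.
\end{rem}

\subsection{Gluing, bending and tilting}
Strictness on a compact interval is an open condition on the free data. This has two immediate uses. A strict null collar becomes a strict spacelike collar with the same states if $b$ is replaced by a small positive constant. Also, if a collar is strict at an endpoint with state $D$, we can \emph{move the endpoint} to any nearby state $D'$ by adding a cut-off multiple of $D'-D$. The proofs of the next three lemmas are in Appendix \ref{app}.

\begin{lem}[Gluing]\label{lem-glue}
Consider two spacelike collars satisfying the DEC, one ending and the other starting at a state $D$, and both strict there. They can be joined to a spacelike collar satisfying the DEC by a modification in an arbitrarily small neighbourhood of the common leaf, in which the states stay arbitrarily close to $D$.
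\end{lem}

\begin{lem}[Bending]\label{lem-bend}\leavevmode
\begin{enumerate}
\item[(i)] A null collar on a compact interval with $\kappa=0$, $F_+=0$, $Z=0$ and $F_-\geq0$ is a smooth limit of strict null collars with the same metrics. Either the initial or the final state can be kept fixed.
\item[(ii)] A spacelike collar on $[0,s_1]$ satisfying the DEC can be modified on $[0,\delta)$, for any small $\delta>0$, so that it is strict there. The change in the initial state tends to zero with $\delta$.
\end{enumerate}
\end{lem}

\begin{lem}[Tilting]\label{lem-tilt}
Let $\B$ be Bartnik data with $H>0$ and $H+P>0$, and consider a strict null collar on $[0,s_1]$ starting at a boost of the state of $\B$. Then there are strict spacelike collars on $[0,s_1]$, with the same initial state and with states uniformly as close as we wish to the given ones, whose data $(g,K)$ induce $\B$ at $s=0$.

If $H>P\geq0$, we can also arrange that there is a function $\lambda\geq0$, supported near $s=0$, such that $(g,K+\lambda g)$ satisfies the DEC and $\tr_\Pi K\geq-\lambda$ for every tangent $2$-plane $\Pi$.
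\end{lem}

\section{Null extensions of Bartnik data}\label{sec-ext}

Throughout this section $\B$ has $H>0$ and $H+P>0$, and $X$ is a reference.

\subsection{Collar construction}\label{ssec-null}
Boosting the state of $\B$ by $\log(\bar\theta/(H+P))$ gives
\begin{equation}\label{eq-D0}
D_0=\left(\gamma,\ \bar\theta,\ \cH^2/\bar\theta,\ \bar\zeta+\eta\right).
\end{equation}
Let $\sigma_s$ be functions on $\Sigma$ with $\sigma_0=0$, $a=\dot\sigma>0$ and $1+\sigma_s\bar\chi$ positive definite. The last condition is automatic for $s\geq0$. The maps $X_s=X+\sigma_s\ell$ have null normal $\ell$, and they induce
\[
\gamma_s=\gamma\big((1+\sigma_s\bar\chi)\,\cdot\,,(1+\sigma_s\bar\chi)\,\cdot\,\big),\qquad d\mu_s=j\,d\mu_\gamma,\qquad j=\det(1+\sigma_s\bar\chi).
\]
By Remark \ref{rem-mink} they define a null collar with $\kappa=0$ and $\Phi=0$, whose states we denote by $(\gamma_s,\theta_+,\bar\theta_-,\bar\zeta_s)$. Note that $a\theta_+=\partial_s\log j>0$.

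We keep $\gamma_s$, $a$, $\chi_+$ and $\kappa$, and we define new states $D_s$ by
\begin{equation}\label{eq-states}
\zeta=\bar\zeta_s+\eta_s,\qquad\eta_s=\frac\eta j,\qquad\theta_-=\bar\theta_--\frac{2f}j,\qquad f|_{s=0}=\frac{\bar\cH^2-\cH^2}{2\bar\theta}.
\end{equation}
At $s=0$ this agrees with \eqref{eq-D0}. Subtracting the expressions \eqref{eq-Phi} for the two collars, we find $F_+=0$, $Z=\dot\eta_s+a\theta_+\eta_s=0$ and
\begin{equation}\label{eq-f}
\tfrac12F_-=j^{-1}\dot f-2\la\eta_s,da\ra-a\left(\dive\eta_s+2\la\bar\zeta_s,\eta_s\ra+|\eta_s|^2\right).
\end{equation}
We determine $f$ by requiring $F_-=0$, and call the result the \emph{vacuum collar}. Rescaling $\ell$ while keeping the surfaces $X_s$ changes it only by a boost.

Given a future unit timelike vector $T$, normalise $\ell=T+x$ with $x\colon\Sigma\to\Sbb^2\subset T^\perp$. Since $|dx(v)|=|\bar\chi v|$, the map $x$ is a covering and hence a diffeomorphism. We use it to identify $\Sigma$ with the unit sphere $(\Sbb^2,\gamma_*)$. We say that the foliation is \emph{adapted to $T$} if it is defined for all $s\geq0$ and $a=1$ for large $s$ in this normalisation. In that case $X_s=X'+s\ell$ for large $s$, with $X'$ independent of $s$.

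\begin{prop}\label{prop-bondi}
If the foliation is adapted to $T$, there is a function $\mathcal M$ on $\Sbb^2$ such that the vacuum collar satisfies
\begin{equation}\label{eq-asym}
\theta_-=\bar\theta_--4\mathcal Ms^{-2}+O(s^{-3}),\qquad\zeta=\bar\zeta_s+O(s^{-2}).
\end{equation}
Moreover,
\[
\frac1{4\pi}\int_{\Sbb^2}\mathcal M\,\ell\,d\mu_*=\bp_X.
\]
\end{prop}

\begin{proof}
The maps $s^{-1}X_s=\ell+s^{-1}X'$ depend smoothly on $s^{-1}$ and tend to the unit sphere. Hence $s^{-2}\gamma_s=\gamma_*+O(s^{-1})$, $\bar\zeta_s=O(s^{-1})$ and $\eta_s=O(s^{-2})$. By \eqref{eq-f} we have $\dot f=O(s^{-2})$, so $f=f_\infty+O(s^{-1})$. Thus \eqref{eq-asym} holds with $2\mathcal M\,d\mu_*=f_\infty\,d\mu_\gamma$.

Now consider the vector
\[
8\pi\,\bp(s)=\int_\Sigma f\ell\,d\mu_\gamma-\int_\Sigma dX_s(\eta_s^\sharp)\,d\mu_s,
\]
where the index is raised with $\gamma_s$. The product $\eta_s\otimes d\mu_s$ is independent of $s$. Using $\dot\gamma=2a\chi_+$ and $d\ell=dX_s\circ\chi_++\bar\zeta_s\otimes\ell$, we obtain
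\begin{align*}
\partial_s\big(dX_s(\eta_s^\sharp)\,d\mu_s\big)
&=\big(d(a\ell)(\eta_s^\sharp)-2a\,dX_s(\chi_+\eta_s^\sharp)\big)\,d\mu_s\\
&=\big(\la\eta_s,da\ra\ell-a\,d\ell(\eta_s^\sharp)+2a\la\bar\zeta_s,\eta_s\ra\ell\big)\,d\mu_s.
\end{align*}
Together with \eqref{eq-f}, this gives
\[
8\pi\,\dot\bp=\int_\Sigma\big(\dive(a\,\eta_s\otimes\ell)+a|\eta_s|^2\ell\big)\,d\mu_s=\int_\Sigma a|\eta_s|^2\,\ell\,j\,d\mu_\gamma.
\]
The substitution $t=\sigma_s$ shows that $\int_0^\infty a|\eta_s|^2j\,ds=Q(\eta)$ at each point of $\Sigma$. Therefore $\bp(s)\to\bp_X$. The second integral in the definition of $\bp(s)$ is $O(s^{-1})$, and the claim follows.
\end{proof}

\subsection{Gluing to a Schwarzschild end}
The mass aspect $\mathcal M$ is not constant in general. We show that in a rest frame it can be replaced by any constant larger than its mean value.

\begin{prop}\label{prop-end}
Let $X_s=X'+s\ell$ be as above, and let $D_s=(\gamma_s,\theta_+,\theta_-,\zeta)$ satisfy \eqref{eq-asym} with $\frac1{4\pi}\int\mathcal M\ell\,d\mu_*=m'T$. Let $m>m'$. Then for all large $s$, the state $D_s$ is the initial state of a spacelike collar on a half-line that satisfies the DEC, is strict initially, has $\theta_->0$, and is eventually a time-symmetric Schwarzschild slice of mass $m$.
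\end{prop}

\begin{proof}
Put $\eps=1/s$ and scale all lengths by $\eps$. This multiplies $\theta_\pm$ by $\eps^{-1}$ and leaves $\zeta$ unchanged, so $D_s$ becomes
\begin{equation}\label{eq-scaled}
\bar D(\eps)+\eps\,(0,0,-4\mathcal M,0)+O(\eps^2),
\end{equation}
where $\bar D(\eps)$ is the state of the surface $\ell+\eps X'$. Let $\cP_*$ be the collar of the round spheres $T+rx$, with parameter $r\geq1$. We deform $\cP_*$ in two ways and add the results. Fix a function $\phi(r)$ that equals $1$ near $r=1$ and vanishes for $r\geq\frac32$.

\emph{First deformation.} Consider the surfaces $T+rx+\eps\phi(r)X'$. Reparametrise them by a flow, starting from the identity at $r=1$, so that their velocity is normal. Normalise their outgoing future null normal to have product $-1$ with $T$. By Remark \ref{rem-mink} we obtain spacelike collars $\cP^0_\eps$ with $\Phi=0$ and initial state $\bar D(\eps)$, depending smoothly on $\eps$. We have $\cP^0_0=\cP_*$, and for $r\geq\frac32$ the collar $\cP^0_\eps$ is the pull-back of $\cP_*$ by a diffeomorphism independent of $r$.

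\emph{Second deformation.} Choose a non-decreasing function $\hat m(r)$ with $\hat m(1)=m'$, with $\partial_r\hat m>0$ on $[1,2]$, and with $\hat m=m$ for large $r$. Let $\cP^1_\eps$ be the collar with $a=b$ whose initial data are
\begin{align*}
g&=\left(1-\frac{2\eps(\hat m+v)}r\right)^{-1}dr^2+r^2(\gamma_*+\eps h),\\
K&=\eps\left(c\,dr^2+r^2\left(\tfrac12p\,\gamma_*+k\right)\right).
\end{align*}
Here $v,p,c$ are functions and $h,k$ are $\gamma_*$-trace-free tensors, to be chosen. By \eqref{eq-muJ} we have, up to $O(\eps^2)$,
\begin{align*}
\mu&=\eps r^{-2}\left(2\partial_r\hat m+2\partial_rv-r^{-1}\Delta_*v+\tfrac12\dive_*\dive_*h\right),\\
J(\nu)&=\eps r^{-1}\big(2c-\partial_r(rp)\big),\\
J|_{T\Sigma}&=\eps\left(\dive_*k-d\left(\tfrac12p+c\right)\right).
\end{align*}
We take
\[
v=\phi\cdot\left(\mathcal M-m'+\tfrac12(r-1)\Delta_*\mathcal M\right),\qquad p=2\phi\mathcal M,\qquad c=\tfrac12\partial_r(rp).
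\]
By hypothesis, $\mathcal M-m'$ contains only spherical harmonics of degree at least two. The trace-free Hessian of a function $u$ has divergence $\frac12d(\Delta_*+2)u$, and both $\Delta_*$ and $\Delta_*+2$ are invertible on those harmonics. We can therefore solve
\[
\tfrac12\dive_*\dive_*h=r^{-1}\Delta_*v-2\partial_rv,\qquad\dive_*k=d\left(\tfrac12p+c\right)
\]
by trace-free Hessians. Both $h$ and $k$ vanish for $r\geq\frac32$, and $h$ vanishes at $r=1$ by the choice of $v$. At $r=1$ we have $H=2-2\eps\mathcal M$ and $P=2\eps\mathcal M$ up to $O(\eps^2)$, and $\omega^\perp=0$. So the initial state of $\cP^1_\eps$ is $\bar D(0)+\eps(0,0,-4\mathcal M,0)+O(\eps^2)$.

\emph{The sum.} Form the collar with free data $\cP^0_\eps+\cP^1_\eps-\cP_*$. Its initial state differs from \eqref{eq-scaled} by $O(\eps^2)$, and we make it equal to \eqref{eq-scaled} by adding $\phi$ times the difference. Taylor expansion about $\cP_*$ gives
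\[
\Phi=2\eps r^{-2}\partial_r\hat m\cdot(1,1,0)+O(\eps^2)\qquad\text{on }[1,2],
\]
so the collar is strict there for small $\eps$. For $r\geq\frac32$ its data are isometric to $g=(1-2\eps\hat m/r)^{-1}dr^2+r^2\gamma_*$ with $K=0$. These satisfy the DEC because $\hat m$ is non-decreasing, and they are eventually Schwarzschild of mass $\eps m$. For small $\eps$ we have $\theta_\pm>0$ throughout. Scaling back completes the proof.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm-main}
For every $m>\|\bp_X\|$ there is a spacelike collar on $[0,\infty)$ that satisfies the DEC, is strict at $s=0$, induces $\B$ there, and is eventually a time-symmetric Schwarzschild slice of mass $m$. In particular, $\m_B(\B)\leq\|\bp_X\|$.
\end{thm}

\begin{proof}
Fix $m'$ with $\|\bp_X\|<m'<m$, and a future unit timelike vector $T_0$. The function $t\mapsto\|\bp_X+tT_0\|$ is continuous and unbounded on $[0,\infty)$. Hence $\bp_X+tT_0=m'T$ for some $t>0$ and some future unit timelike vector $T$. Take the vacuum collar of any foliation adapted to $T$, for instance $\sigma_s=s$.

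The positive function $q=t\,|\la\ell,T_0\ra|^{-3}$ satisfies $\frac1{4\pi}\int q\ell\,d\mu_*=tT_0$. To see this, note that $\ell/|\la\ell,T_0\ra|$ parametrises the unit sphere centred at $T_0$, with area form $|\la\ell,T_0\ra|^{-2}d\mu_*$. In \eqref{eq-states} we replace $f$ by
\[
f+2\psi(s)\,q\,\frac{d\mu_*}{d\mu_\gamma},
\]
where $\psi$ increases from $0$ to $1$ on a compact interval. By \eqref{eq-f} this gives $F_-\geq0$, while $F_+$ and $Z$ still vanish. Since $\theta_-=2/s+O(s^{-2})$, we may place the interval so far out that $\theta_->0$ wherever it has been changed. The function $\mathcal M$ is replaced by $\mathcal M+q$. By Proposition \ref{prop-bondi}, the hypothesis of Proposition \ref{prop-end} now holds, so for some large $s_1$ we obtain a collar with a Schwarzschild end of mass $m$ starting at $D_{s_1}$.

On $[0,s_1]$ we apply Lemma \ref{lem-bend}(i), keeping the initial state fixed, and then Lemma \ref{lem-tilt}. The result is a strict spacelike collar that induces $\B$ and ends as close to $D_{s_1}$ as we wish. We move the initial state of the outer collar to match, and join the two by Lemma \ref{lem-glue}. By Lemma \ref{lem-constraints} we obtain an extension whose leaves have $H>0$ and $H+P>0$. Its boundary is therefore outer-minimising.
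\end{proof}

\begin{rem}\label{rem-untrapped}
The leaves in and beyond the gluing region near $s_1$ have $\theta_\pm>0$, that is, $H>|P|$. If the vacuum collar has $\theta_->0$ for all $s\geq0$, then the approximations can be chosen so that every leaf of the extension has $H>|P|$.
\end{rem}

\section{Estimating the Bartnik mass from extensions}\label{sec-est}

We use repeatedly that $\|\bp\|\leq\max\{0,-\la\bp,T\ra\}$ for every future unit timelike vector $T$.

\subsection{The light cone reference}
Write $\gamma=w^2\gamma_*$, and let $X=w\cdot(1,x)$ with $x\in\Sbb^2$. With $\ell=X$ we have $\bar\chi=\gamma$, $\bar\theta=2$ and $\bar\zeta=0$, and the Gauss equation gives $\bar\cH^2=4\cK$. So $\eta$ is given by \eqref{eq-rho}, and $Q(\eta)=\frac13|\eta|^2$. Integrating the last term of \eqref{eq-p} by parts yields
\begin{equation}\label{eq-pcone}
\bp_X=\frac1{8\pi}\int_\Sigma\rho\,X\,d\mu_\gamma.
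\end{equation}
With Theorem \ref{thm-main}, this proves \eqref{eq-cone}.

The vacuum collar is explicit here. Write $X_s=rX$, where $r=1+\sigma_s$. Then $\gamma_s=r^2\gamma$, $j=r^2$, $\theta_+=2/r$ and $\bar\zeta_s=-d\log r$, while $\theta_+\bar\theta_-$ is four times the curvature of $r^2\gamma$. With all operators now taken with respect to $\gamma$, the equation $F_-=0$ reads
\[
\dot f=2r^{-2}\la\eta,d\dot r\ra+\dot r\left(r^{-2}\dive\eta-4r^{-3}\la\eta,dr\ra+r^{-4}|\eta|^2\right).
\]
Its solution with the initial value \eqref{eq-states} is $f=\rho-r\dive(r^{-2}\eta)-\frac13r^{-3}|\eta|^2$. Hence $\frac12r^2\theta_-=\Theta[r]$, where
\begin{equation}\label{eq-Theta}
\Theta[r]=r\left(\cK-\Delta\log r+\dive(r^{-2}\eta)+\tfrac13r^{-4}|\eta|^2\right)-\rho.
\end{equation}

\subsection{Comparison with the Wang--Yau energy}
Let $H>|P|$ and $\tau=-\la X,T\ra$, and consider the integral
\[
I=\int_\Sigma\left(\sqrt{1+|\nabla\tau|^2}\,H+\omega^\perp(\nabla\tau)\right)d\mu_\gamma.
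\]
The Wang--Yau energy can be written as $8\pi E_{WY}(X,T)=\bar I-\inf I$; see \cite[Sections 2 and 3]{WY}. Here the infimum is over all boosts of $\B$, and $\bar I$ is the same integral for $X$ in the normal frame whose timelike vector is parallel to the normal part of $T$.

\begin{cor}
If $H>|P|$, then \eqref{eq-WY} holds for every reference $X$ and every future unit timelike vector $T$.
\end{cor}

\begin{proof}
The product $Q(\eta)\ell$ is independent of the scaling of $\ell$, so we may take $\ell$ to be the sum of the two vectors of the frame above. Then $|\la\ell,T\ra|=\sqrt{1+|\nabla\tau|^2}$. In the gauge \eqref{eq-D0}, the mean curvature of $X$ exceeds that of $\B$ by $(\bar\cH^2-\cH^2)/2\bar\theta$, and the connection forms differ by $\eta$. With $I$ evaluated in this gauge, \eqref{eq-p} becomes
\[
-8\pi\la\bp_X,T\ra=\bar I-I+\int_\Sigma Q(\eta)\,|\la\ell,T\ra|\,d\mu_\gamma.
\]
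Since $\bar I-I\leq8\pi E_{WY}(X,T)$, the claim follows from Theorem \ref{thm-main}.
\end{proof}

\begin{rem}
Let $\gamma$ be round, let $H$ and $P$ be constant, and let $\omega^\perp$ be dual to a rotation field, with angular momentum $\mathcal J$. Then the integral in \eqref{eq-cone} equals the Hawking mass plus $\mathcal J^2/r_o^3$. The second term is the rotational energy outside a slowly rotating star \cite{Ha}. For this reason we do not expect that the term $Q(\eta)$ can be dropped, although we do not prove this.
\end{rem}

\subsection{The area bound}
The following completes the proof of Theorem \ref{thm-A}.

\begin{prop}\label{prop-area}
The collar described in Theorem \ref{thm-main} also exists for every $m>r_o/2$.
\end{prop}

\begin{proof}
Choose $r_1>r_o$ and $\eps\in(0,1)$ with $\frac12r_1+\frac14\eps r_1^3<m$. By Moser's theorem there is a round metric $\gamma_1$ with area form $(r_1/r_o)^2d\mu_\gamma$. For $s\in[0,1]$, let $\gamma_s$ be the metric conformal to $(1-s)\gamma+s\gamma_1$ whose area form interpolates linearly between those of $\gamma$ and $\gamma_1$. Interpolate $\theta_+$ linearly from $H+P$ to $2$, and $\zeta$ from $\omega^\perp$ to $0$. Take $b=0$, let $\kappa$ be a large constant, and set
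\[
\theta_-=-\eps+(H-P+\eps)e^{-\kappa s}.
\]
Then $F_+=\kappa\theta_++O(1)$, $F_-=\kappa\eps+O(1)$ and $Z=O(1)$, so this null collar is strict for large $\kappa$.

As $\kappa\to\infty$, its final state tends to $(\gamma_1,2,-\eps,0)$. This is the state of Bartnik data with $H>0$, for which \eqref{eq-pcone} gives $\|\bp_X\|=\frac12r_1+\frac14\eps r_1^3<m$. After a boost, Theorem \ref{thm-main} provides a collar starting at this state with a Schwarzschild end of mass $m$. We fix a large $\kappa$, tilt the null collar by Lemma \ref{lem-tilt}, move the initial state of the outer collar to match, and glue.
\end{proof}

\section{Excluding horizons}\label{sec-hor}

\begin{prop}\label{prop-hor1}
If $H>P\geq0$ and $\|\bp_X\|<r_o/2$, then $\m_B^*(\B)\leq\|\bp_X\|$.
\end{prop}

\begin{proof}
Let $\|\bp_X\|<m<r_o/2$, and construct the extension of Theorem \ref{thm-main} using the second part of Lemma \ref{lem-tilt}. The data $(g,K')$ with $K'=K+\lambda g$ satisfy the DEC and have the same end as $(g,K)$.

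Suppose that $S$ is a generalised apparent horizon of $(g,K)$ enclosing $\partial M$. By Remark \ref{rem-untrapped}, it lies in the unmodified part of the tilted collar. There we have $\tr_SK\geq-\lambda$ and $\lambda\geq0$, so for either orientation of $S$,
\[
H_S\leq|\tr_SK|\leq\tr_SK+2\lambda=\tr_SK'.
\]
Theorem \ref{thm-penrose} therefore applies to $(g,K')$ on the closure of the unbounded component of $M\setminus S$. Any surface enclosing its boundary also encloses $\partial M$, and so has area at least $4\pi r_o^2$. We conclude that $m\geq r_o/2$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop-hor2}
Let $H>|P|$, and let $X$ be the light cone reference. If $\cK>0$ and $\cK\geq\dive\eta+|\eta|^2$, then the extensions of Theorem \ref{thm-main} can be chosen with $H>|P|$ on every leaf. In particular, $\m_B^*(\B)\leq\|\bp_X\|$.
\end{prop}

\begin{proof}
By Remark \ref{rem-untrapped} it suffices to find, for any given $T$, an adapted foliation with $\Theta[r]>0$. Put $w_T=-\la X,T\ra$. The metric $w_T^{-2}\gamma$ has curvature one, so $\cK+\Delta\log w_T=w_T^{-2}$. We take
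\[
r=(1+s)\,w_T^{-t(s)},
\]
where $t=0$ for $s\leq R$, and $t$ then increases to $1$ on a compact interval, with $\dot t\max|\log w_T|<(1+s)^{-1}$. Then $\dot r>0$ and the foliation is adapted to $T$.

For $s\leq R$ the function $r\geq1$ is constant on each leaf, and \eqref{eq-Theta} gives
\begin{align*}
\Theta[r]&=\tfrac14\cH^2+(r-1)\cK-(1-r^{-1})\dive\eta-\tfrac13(1-r^{-3})|\eta|^2\\
&\geq\tfrac14\cH^2+(1-r^{-1})\left(\cK-\dive\eta-|\eta|^2\right)>0.
\end{align*}
For $s\geq R$ we have $\Theta[r]=r\big((1-t)\cK+tw_T^{-2}\big)+O(1)$, uniformly in $t\in[0,1]$. This is positive if $R$ is large.
\end{proof}

\section{Sharpness of the estimate}\label{sec-sharp}

Lower bounds come from running the vacuum collar of the light cone reference inwards.

\begin{prop}\label{prop-lower}
Let $H>0$ and $H+P>0$. If $r\colon\Sigma\to(0,1)$ satisfies $\Theta[r]<0$, then
\[
\m_B(\B)\geq\left(\frac1{16\pi}\int_\Sigma r^2\,d\mu_\gamma\right)^{1/2}.
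\]
\end{prop}

\begin{proof}
The vacuum collar with $\sigma_s=s(1-r)$, $s\in[-1,0]$, starts at a leaf $S_0$ with metric $r^2\gamma$ and $\theta_-<0$. After a boost it ends at the state of $\B$. By Lemma \ref{lem-bend}(i), followed by making $b$ a small positive constant, we obtain a strict spacelike collar with the same properties.

Let $M$ be an extension of $\B$ with outer-minimising boundary and mass $m$. Near $\partial M$, the surfaces $\Sigma_s$ at distance $s$ form a spacelike collar with $a=b=\frac12$. We apply Lemma \ref{lem-bend}(ii) to it on $[0,\delta)$, move the final state of the inner collar to match, and glue. We obtain an asymptotically flat initial data set satisfying the DEC, whose boundary $S_0$ has $H-P<0$. It agrees with $M$ outside $\Sigma_\delta$, and the region $U$ between $S_0$ and $\Sigma_\delta$ has a mean convex foliation.

Let $\Gamma$ be a surface enclosing $S_0$, which we may assume to be transverse to $\Sigma_\delta$, and let $W$ be the region between $S_0$ and $\Gamma$. The outer boundary of $W\cap U$ has area at least $|S_0|$ by mean convexity. The outer boundary of $W\cup U$ has area at least $|\Sigma|$, because $\Sigma$ is outer-minimising in $M$. Adding these gives $|\Gamma|+|\Sigma_\delta|\geq|S_0|+|\Sigma|$. Theorem \ref{thm-penrose} now yields $16\pi m^2\geq|S_0|+|\Sigma|-|\Sigma_\delta|$, and we let $\delta\to0$.
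\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
With $y=rw$ and $\xi=r^{-2}\eta$, equation \eqref{eq-Theta} becomes
\begin{equation}\label{eq-y}
w^3\Theta[r]=y\left(1-\Delta_*\log y+\dive_*\xi+\tfrac13|\xi|_*^2\right)-w^3\rho,
\end{equation}
and $\int r^2\,d\mu_\gamma=\int y^2\,d\mu_*$.

(i) Here $\eta=0$ and $w^3\rho=2m$, so the right-hand side of \eqref{eq-cone} equals $m$. Every constant $y\in(0,2m)$ gives $r<1$ and $\Theta[r]<0$. Proposition \ref{prop-lower} then gives $\m_B\geq m$.

(ii) At $\eps=0$ and $y=2m$ the right-hand side of \eqref{eq-y} vanishes, and its linearisation in $y$ is the invertible operator $1-\Delta_*$. The implicit function theorem gives a solution of $w^3\Theta[r]=-\eps^2$ with $y=2m+O(\eps)$ in $C^{2,\alpha}$. It is smooth by elliptic regularity, and $r<1$ for small $\eps$. Integrating \eqref{eq-y} by parts, we find
\begin{align*}
\int_\Sigma w\rho\,d\mu_\gamma&=\int_{\Sbb^2}\left(y+\frac{|dy|_*^2}y-\la\xi,dy\ra_*+\frac y3|\xi|_*^2+\eps^2\right)d\mu_*\\
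&=\int_{\Sbb^2}y\,d\mu_*+O(\eps^2).
\end{align*}
For $\eps\neq0$, the Cauchy--Schwarz inequality and Proposition \ref{prop-lower} give $\int y\,d\mu_*\leq8\pi\m_B$. Together with \eqref{eq-cone}, this proves the claim.

(iii) The upper bound is Proposition \ref{prop-hor2}. For the lower bound, note that $0<\rho<\cK$. Hence a negative constant close to zero is a supersolution of
\[
-\Delta v+\cK-\rho e^{-v}=0,
\]
and a very negative constant is a subsolution. So there is a solution $v<0$, and $r=e^v$ satisfies $\Theta[tr]=(t-1)\rho<0$ for all $t\in(0,1)$. Proposition \ref{prop-lower} gives $16\pi\m_B^2\geq\int r^2\,d\mu_\gamma$. Integrating the equation gives $\int\rho/r\,d\mu_\gamma=4\pi$, so by H\"older's inequality
\[
\int_\Sigma\rho^{2/3}\,d\mu_\gamma\leq(4\pi)^{2/3}\left(\int_\Sigma r^2\,d\mu_\gamma\right)^{1/3}\leq4\pi\,(2\m_B)^{2/3}.\qedhere
\]
\end{proof}

\appendix

\section{Gluing, bending and tilting lemmas}\label{app}

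The first two lemmas play the same role as their spherically symmetric namesakes in \cite{MS,MW}.

\begin{proof}[Proof of Lemma \ref{lem-glue}]
For a fixed state, $\Phi$ is a function of $V=(\dot D,b,\kappa,b\Psi)$. By \eqref{eq-collar} and \eqref{eq-Phi}, the quantities $a$, $a\chi_+$, $b\chi_-$, $a\theta_++b\theta_-$ and $Z$ are linear in $V$. The functions $F_\pm$ are linear apart from the concave terms $-|a\chi_+|^2/a$ and $-|b\chi_-|^2/b$. So the set of those $V$ that are spacelike and strict at $D$ is convex.

Let the collars meet at $s=0$. Extend their free data smoothly across $s=0$, and label the first by $-$ and the second by $+$. Write $D^+_s-D^-_s=sW_s$ with $W$ smooth. Choose a smooth convex function $u$ with $u(t)=0$ for $t\leq-1$ and $u(t)=t$ for $t\geq1$. Put
\[
D_s=D_s^-+\delta\,u(s/\delta)\,W_s,
\]
and interpolate $(b,\kappa,b\Psi)$ between the two collars with weights $1-u'(s/\delta)$ and $u'(s/\delta)$. For $|s|\geq\delta$ these are the original free data. For $|s|\leq\delta$ we have $D_s=D+O(\delta)$ and
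\[
V_s=\big(1-u'(s/\delta)\big)V_0^-+u'(s/\delta)V_0^++O(\delta).
\]
The segment from $V_0^-$ to $V_0^+$ is compact, and its elements are spacelike and strict. The same therefore holds for $V_s$ when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-bend}]
(i) Solve $\dot y+a\theta_+y=\theta_-+1$ with $y=0$ at the chosen endpoint. Replace $\kappa$ by a constant $\delta>0$, and $\theta_-$ by $\theta_--\delta y$. By \eqref{eq-Phi}, the triple $\Phi$ becomes $(\delta\theta_+,\,F_-+\delta+\delta^2y,\,0)$, which is strict for small $\delta$.

(ii) Add the function $\phi(s)=\exp(-1/(\delta-s))$, extended by zero for $s\geq\delta$, to both $\theta_+$ and $\theta_-$. This changes $a$ and $\chi_\pm$ by $O(\phi)$. Their $s$-derivatives do not occur in \eqref{eq-Phi}, so $\Phi$ changes by $-\dot\phi\cdot(1,1,0)+O(\phi)$. Since $-\dot\phi\geq\delta^{-2}\phi$, for small $\delta$ the change lies in the interior of $\cC$ on $[0,\delta)$. The claim follows because $\cC$ is a convex cone.
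\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-tilt}]
Let the initial state be the boost by $\varphi$ of the state of $\B$, and put $b_o=e^{2\varphi}a(0)$. For constants $C,L>0$, let $\iota=(1-e^{-Ls})/L$. We keep $\zeta$ and $\kappa$, take $\Psi=0$, and set
\[
\tilde\gamma=\gamma+\iota\,b_o\,\theta_-(0)\gamma(0),\qquad\tilde\theta_\pm=\theta_\pm-C\iota,\qquad b=e^{-Ls}b_o.
\]
The constant $C$ is fixed first, and the error terms below refer to $L\to\infty$. The states change by $O(1/L)$. From \eqref{eq-collar},
\[
2\tilde a\tilde\chi_+=\dot\gamma+b\left(\theta_-(0)\gamma(0)-\tilde\theta_-\tilde\gamma\right).
\]
The bracket vanishes at $s=0$ and has bounded $s$-derivative, and $se^{-Ls}\leq1/L$. Hence $\tilde a=a+O(1/L)$ and $\tilde\chi_+=\chi_++O(1/L)$, with equality at $s=0$, and $\partial_s\tilde a=O(1)$. In particular $\beta=\varphi$ at $s=0$, so the data of Lemma \ref{lem-constraints} induce $\B$. We also obtain
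\begin{equation}\label{eq-NHP}
\begin{aligned}
NH&=(1-e^{-Ls})\,a\theta_++e^{-Ls}(NH)|_{s=0}+O(1/L),\\
NP&=(1-e^{-Ls})\,a\theta_++e^{-Ls}(NP)|_{s=0}+O(1/L).
\end{aligned}
\end{equation}
The first line is positive for large $L$, so we have a spacelike collar. By \eqref{eq-Phi},
\[
\tilde\Phi=\Phi+e^{-Ls}\big((C,C,0)+\Phi_1\big)+O(1/L),
\]
where $\Phi_1$ collects the terms containing $b_o$ and is independent of $C$ and $L$. Choose $C$ so large that $\frac12(C,C,0)+\Phi_1\in\cC$. Since $\Phi$ is strict, for large $L$ the triple $\tilde\Phi-\frac12e^{-Ls}(C,C,0)$ lies in the interior of $\cC$. This proves the first part.

Now let $H>P\geq0$. The tensors $NK|_{T\Sigma}$ and $\omega=\zeta-d\beta$ are bounded, as is $N$, while $NK(\nu,\nu)=L/2+O(1)$. Let $\Pi$ have unit normal $\cos\alpha\,\nu+\sin\alpha\,e$, with $e$ tangent to the leaf. For large $L$,
\begin{align*}
N\tr_\Pi K&=NP+N\big(K(\nu,\nu)-K(e,e)\big)\sin^2\alpha-2N\omega(e)\sin\alpha\cos\alpha\\
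&\geq NP-4N^2|\omega|^2/L.
\end{align*}
For $s\geq1/L$ this is positive by \eqref{eq-NHP}. For $s\leq1/L$ we have $\partial_s(NP)=Lb\tilde\theta_-+O(1)>0$, because $\theta_-(0)>0$. Thus $P\geq0$ there, and $\tr_\Pi K\geq-C_1/L$ with $C_1=1+4\max_{s=0}N|\omega|^2$. Note that $C_1$ does not depend on $C$.

Put $\lambda=C_1L^{-1}\phi(Ls)$, where $\phi\geq0$ equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then $\tr_\Pi K\geq-\lambda$ everywhere. Replacing $K$ by $K+\lambda g$ adds $2\lambda\tr K+3\lambda^2\geq0$ to $\mu$, and adds $-2\,d\lambda$ to $J$. On $\{s\leq2/L\}$ and for large $L$, the functions $N^{\pm1}$, $\beta$ and $|d\lambda|$ are bounded independently of $C$. By the first part and Lemma \ref{lem-constraints}, we have $\mu-|J|\geq c_oC$ on this set, with $c_o>0$ independent of $C$. So $(g,K+\lambda g)$ satisfies the DEC if $C$ was chosen large enough.
\end{proof}

\end{document}
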